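\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{An Elementary Proof of Complete Ionization\\ for a Model Quantum System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Costin, Lebowitz and Rokhlenko
that a one dimensional delta function atom is completely ionized when
its coupling is modulated by any nonzero trigonometric polynomial. The
amplitude and frequency are arbitrary, and resonant frequencies need no
separate treatment. The proof consists of three $L^2$ estimates for the
Laplace transform of the wave function at the origin, based on
conservation of probability and Plancherel's identity. It also shows
that the survival probability is integrable in time. For harmonic
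forcing of small strength $r$ the integral is $O(r^{-2m})$, where $m$ is
the number of photons needed to reach the continuum.

\smallskip

\noindent PACS: 32.80 Rm, 03.65 Db.
\end{abstract}

\section{Introduction}

A periodically driven particle can leave a bound state by absorbing
quanta from the field. Whether it must eventually do so is a question
which perturbation theory does not settle when the field is strong.
Costin, Lebowitz and Rokhlenko \cite{CLR} answered it for a delta
function well of oscillating depth. They found that the survival
probability tends to zero whenever the modulation is a nonzero
trigonometric polynomial.

The argument is outlined in \cite{CLR} for a single harmonic, and is
carried out for that case in \cite{CRM} using continued fractions and a
discrete Wronskian. General trigonometric polynomials, and a larger
class of periodic functions, are treated in \cite{CCLR} by the analytic
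Fredholm alternative. There the poles of the coefficients, their branch
points, and the resonant case in which the two coincide are each
regularized in turn. A simpler regularization for one harmonic appears
in \cite{CCL}. Related methods apply to point interactions in three and
two dimensions \cite{CDFM}, \cite{BCT}. All these proofs continue a
Laplace transform to the boundary of its half plane and establish its
regularity there. Excluding Floquet eigenvalues does not by itself
replace this analysis, since it gives decay only in the time average
\cite{EV}.

In the proof below we stay inside the half plane and only estimate the
transform. Conservation of probability bounds it in $L^2$ at positive
energies. The equation carries this bound downward, one photon at a
time, and at large negative energies the forcing is a small
perturbation. No compactness, analytic continuation or information about
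singularities is needed.

The first two steps are a quantitative form of an idea in \cite{CRM},
\cite{CCLR}. It is shown there that a square summable solution of the
homogeneous recurrence vanishes in the open channels, and then, by the
recurrence, in all channels. Our first step is also a version of Kato's
smoothing estimate \cite{K}. What appears to be new is that this
reasoning can be applied directly to the solution of the initial value
problem, and then gives the theorem with no further theory. We use no
result of the papers just cited.

\subsection{Description of the model}

In the units of \cite{CLR} the reference Hamiltonian is
$H_0=-\partial_x^2-2\delta(x)$ on $L^2(\RR)$. Its normalized bound state
$u_b(x)=e^{-|x|}$ has energy $-1$. The driven system obeys
\begin{equation}\label{schr}
i\psi_t=H_0\psi-2\eta(t)q(t)\delta(x),\qquad q(t)=\psi(0,t),\qquad
\psi(\cdot,0)=u_b,
\end{equation}
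where $\eta$ is real, smooth and periodic. The survival probability is
$|\theta(t)|^2$, with $\theta(t)=e^{-it}\langle u_b,\psi(t)\rangle$.
Pairing (\ref{schr}) with $u_b$ gives
\begin{equation}\label{dtheta}
\dot\theta(t)=2ie^{-it}\eta(t)q(t).
\end{equation}

As usual, a solution is a locally bounded function of $t\ge0$ with values
in $H^1(\RR)$ which satisfies the equation in $H^{-1}(\RR)$. For every
normalized initial state in $H^1$ there is exactly one solution, and
\begin{equation}\label{apriori}
\|\psi(t)\|=1,\qquad |q(t)|^2\le\|\psi_x(t)\|\le C(1+t).
\end{equation}
We recall the standard argument. Pairing the equation with $\psi$ shows
that the norm is conserved, which also gives uniqueness. The energy
$\|\psi_x\|^2-2(1+\eta)|q|^2$ has derivative $-2\dot\eta|q|^2$, and
$|q|^2\le\|\psi\|\,\|\psi_x\|$. Hence $X(t)=\sup_{s\le t}\|\psi_x(s)\|$
satisfies $X^2\le C+C(1+t)X$, so that $X\le C'(1+t)$. This calculation is
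legitimate for the Galerkin approximations, in increasing finite
dimensional subspaces of $H^1$ which contain the initial state and have
dense union. A weak limit of these is a solution with the same bound. The
growth bound in (\ref{apriori}) serves only to make our Laplace
transforms converge.

\section{Results}

We prove the theorem of \cite{CLR} in the following stronger form.
{\em Let $\omega>0$, and let
\begin{equation}\label{eta}
\eta(t)=\sum_{j=1}^n\,[A_j\sin(j\omega t)+B_j\cos(j\omega t)]
\end{equation}
have real coefficients, not all zero. Then $q$ and $\theta$ belong to
$L^2(0,\infty)$, and $|\theta(t)|^2\to0$ as $t\to\infty$.}

\medskip

Write $\eta=\sum_{|j|\le n}C_je^{ij\omega t}$. After lowering $n$ if
necessary, we have $n\ge1$ and $|C_{-n}|=|C_n|>0$. For
$z=E+i\varepsilon$, with $E$ real and $0<\varepsilon\le1$, and for an
interval $I$, put
$$
\hat f(z)=\int_0^\infty e^{izt}f(t)\,dt,\qquad
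\|\hat f\|_I^2=\int_I|\hat f(E+i\varepsilon)|^2\,dE .
$$
Plancherel's identity reads
\begin{equation}\label{planch}
\|\hat f\|_\RR^2=2\pi\int_0^\infty e^{-2\varepsilon t}|f(t)|^2\,dt .
\end{equation}
Thus $f\in L^2(0,\infty)$ exactly when $\|\hat f\|_\RR$ stays bounded as
$\varepsilon\to0$. By (\ref{apriori}), $\|\hat q\|_\RR$ is finite for each
$\varepsilon$. Let $\kappa=\sqrt{-z}$, with $\Re\kappa>0$, and note that
$|1+\kappa|^2\ge1+|z|$.

The difference $w=\psi-e^{it}u_b$ vanishes at $t=0$ and satisfies
$iw_t=H_0w-2\eta q\,\delta$. Its transform therefore lies in $H^1(\RR)$
and solves $(H_0-z)\hat w=2\,\widehat{\eta q}\;\delta$. Away from the
origin this says $\hat w_{xx}=\kappa^2\hat w$, so $\hat w$ is a multiple
of $e^{-\kappa|x|}$. Evaluating at $x=0$, and using
$(H_0-z)e^{-\kappa|x|}=2(\kappa-1)\delta$, we find
\begin{equation}\label{c}
\hat w(x,z)=c(z)e^{-\kappa|x|},\qquad
c(z)=\hat q(z)-\frac{i}{z+1}=\frac{\widehat{\eta q}(z)}{\kappa-1}.
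\end{equation}
Since $z+1=1-\kappa^2$, the last equality can be written as
\begin{equation}\label{rec}
\sum_{j=-n}^nC_j\,\hat q(z+j\omega)=(\kappa-1)\hat q(z)+\frac{i}{1+\kappa}.
\end{equation}
This is a form of the functional equation of \cite{CLR}, whose Laplace
variable is $p=-i(z+1)$. We now bound $\|\hat q\|_\RR$, uniformly in
$\varepsilon$, in three steps.

\medskip

\noindent{\bf 1. Positive energies.} Conservation of probability gives
$\|w(t)\|\le2$. Apply (\ref{planch}) to $w(x,\cdot)$ and integrate over
$x$. By (\ref{c}),
$$
\int_\RR\frac{|c(z)|^2}{\Re\kappa}\,dE
=2\pi\int_0^\infty e^{-2\varepsilon t}\|w(t)\|^2\,dt\le\frac{4\pi}{\varepsilon}.
$$
From $\kappa^2=-z$ we have $\varepsilon/\Re\kappa=2|\Im\kappa|$ and
$(\Im\kappa)^2\ge E$. Hence $\int_0^\infty\sqrt E\,|c|^2\,dE\le2\pi$. Since
$\|(z+1)^{-1}\|_{(0,\infty)}\le1$, it follows that
\begin{equation}\label{one}
\|\hat q\|_{(b,\infty)}\le\sqrt{2\pi}\,b^{-1/4}+1\qquad\mbox{for every }b>0.
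\end{equation}

\noindent{\bf 2. Descent by one photon.} Let $b$ be any real number, and
let $E$ in (\ref{rec}) run over the interval $(b+(n-1)\omega,\,b+n\omega)$.
In the term $j=-n$, the real part of the argument of $\hat q$ runs over
$(b-\omega,b)$. Every other argument of $\hat q$ in (\ref{rec}), including
$z$ itself, has real part greater than $b$. Solving for the term $j=-n$
and taking norms, we get
\begin{equation}\label{two}
|C_n|\,\|\hat q\|_{(b-\omega,b)}\le K_b\,\|\hat q\|_{(b,\infty)}+\sqrt\omega,
\end{equation}
where $K_b=1+\sqrt{|b|+n\omega+1}+\sum_j|C_j|$. Starting from (\ref{one})
and applying (\ref{two}) finitely many times, we see that for each fixed
$R$ the norm $\|\hat q\|_{(-R,\infty)}$ is bounded uniformly in
$\varepsilon$.

\medskip

\noindent{\bf 3. Large negative energies.} Let $\rho=\max|\eta|$, and fix
$R\ge(1+2\rho)^2$. For $E<-R$ we have $|\kappa-1|\ge\sqrt R-1\ge2\rho$.
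Also $\|\widehat{\eta q}\|_\RR\le\rho\|\hat q\|_\RR$, by (\ref{planch}).
So (\ref{c}) gives
$$
\|\hat q\|_{(-\infty,-R)}\le\tfrac12\|\hat q\|_\RR+(R-1)^{-1/2}.
$$
Add $\|\hat q\|_{(-R,\infty)}$ to both sides. As $\|\hat q\|_\RR$ is
finite, we obtain
\begin{equation}\label{three}
\|\hat q\|_\RR\le2\|\hat q\|_{(-R,\infty)}+2(R-1)^{-1/2}.
\end{equation}
The right side is bounded as $\varepsilon\to0$, by Step 2. Therefore
$q\in L^2(0,\infty)$.

\medskip

To finish, put $a(t)=e^{it}\theta(t)=e^{it}+\langle u_b,w(t)\rangle$. By
(\ref{c}),
\begin{equation}\label{a}
\hat a=\frac{i}{z+1}+\frac{2c}{1+\kappa}
=\frac{2\hat q}{1+\kappa}-\frac{i}{(1+\kappa)^2},
\qquad\mbox{so}\qquad
\|\hat a\|_\RR\le2\|\hat q\|_\RR+\sqrt2 .
\end{equation}
Thus $\theta\in L^2(0,\infty)$, and $\dot\theta\in L^2(0,\infty)$ by
(\ref{dtheta}). The function $|\theta|^2$ has an integrable derivative, so
it has a limit at infinity. It is itself integrable, so the limit is zero.
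This completes the proof.\hfill$\square$

\bigskip

The same estimates have two further consequences. The first concerns the
mean lifetime of the bound state. {\em Fix $\omega>0$, let
$\eta=r\sin(\omega t)$, and let $m$ be the least integer with $m\omega>1$.
Then}
\begin{equation}\label{life}
\int_0^\infty|\theta(t)|^2\,dt=O(r^{-2m})\qquad(r\to0^+).
\end{equation}
Indeed, take $b=(m\omega-1)/2$ in (\ref{one}), and let $R=(m\omega+1)/2$.
Since $R>1$, (\ref{three}) holds for small $r$. Exactly $m$ applications of
(\ref{two}) lead from $b$ to $b-m\omega=-R$, and each costs a factor
$O(1/r)$. So $\|\hat q\|_\RR=O(r^{-m})$ uniformly in $\varepsilon$, and
(\ref{life}) follows from (\ref{a}) and (\ref{planch}). The bound has the
order of the decay time $\Gamma^{-1}$ found in \cite{CLR} away from
resonances.

The second concerns other initial states, which are also considered in
\cite{CCLR}. By conservation of the norm, the evolution extends to all of
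$L^2(\RR)$. {\em For $\eta$ as in (\ref{eta}), not identically zero, and
any initial state $\psi_0\in L^2(\RR)$, $\psi(t)$ tends weakly to zero.}

It suffices to show that $\langle f,\psi(t)\rangle\to0$ when $\psi_0$ is
normalized and both $f$ and $\psi_0$ have Fourier transforms in
$C_c^\infty(\RR\setminus\{0\})$, since such functions are dense. Then the
free waves at the origin, $q_f(t)=(e^{it\partial_x^2}f)(0)$ and
$q_0(t)=(e^{it\partial_x^2}\psi_0)(0)$, decrease rapidly as
$|t|\to\infty$. With $w=\psi-e^{it\partial_x^2}\psi_0$ we again have
$\|w\|\le2$ and $\hat w=c\,e^{-\kappa|x|}$, where now
$$
c=\hat q-\hat q_0,\qquad
\widehat{\eta q}=(\kappa-1)\hat q-\kappa\hat q_0 .
$$
Only the inhomogeneous terms in Steps 1, 2 and 3 change. They become
$\hat q_0$, $-\kappa\hat q_0$ and $\kappa\hat q_0/(\kappa-1)$,
respectively, and each has norm at most a constant times
$\|\hat q_0\|_\RR$ on the interval where it is used. Hence
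$q\in L^2(0,\infty)$ as before. In Duhamel's formula
$$
\langle f,\psi(t)\rangle=\langle f,e^{it\partial_x^2}\psi_0\rangle
+2i\int_0^t\overline{q_f(s-t)}\,(1+\eta(s))\,q(s)\,ds
$$
the first term tends to zero by the Riemann--Lebesgue lemma. The second is
a convolution of two $L^2$ functions, so it tends to zero as well.

\section{Concluding remarks}

The two singular points of the functional equation cause no difficulty in
this proof. We divide by $\kappa-1$, which vanishes at the bound state
energy, only in a region below that energy. Near the threshold $z=0$ we
use only that $\kappa$ is bounded. For this reason it does not matter
whether $1/\omega$ is an integer.

The existence of a highest harmonic of $\eta$ enters only in Step 2. Some
hypothesis is needed at that point, because \cite{CCLR} exhibits smooth
periodic modulations, with infinitely many harmonics, for which ionization
is incomplete.

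The estimates give complete ionization and a finite mean lifetime, but not
the detailed form of the decay. For the intermediate exponential regime
and the final $t^{-3}$ law we refer to the analysis of singularities in
\cite{CLR} and \cite{CCL}.

\begin{thebibliography}{9}

\bibitem{CLR} O. Costin, J. L. Lebowitz and A. Rokhlenko, Exact results
for the ionization of a model quantum system, J. Phys. A {\bf 33} (2000),
6311--6319.

\bibitem{CRM} O. Costin, J. L. Lebowitz and A. Rokhlenko, On the complete
ionization of a periodically perturbed quantum system,
arXiv:math-ph/0002003.

\bibitem{CCLR} O. Costin, R. D. Costin, J. L. Lebowitz and A. Rokhlenko,
Evolution of a model quantum system under time periodic forcing:
conditions for complete ionization, Commun. Math. Phys. {\bf 221} (2001),
1--26.

\bibitem{CCL} O. Costin, R. D. Costin and J. L. Lebowitz, Nonperturbative
time dependent solution of a simple ionization model, arXiv:1706.07129.

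\bibitem{CDFM} M. Correggi, G. Dell'Antonio, R. Figari and A. Mantile,
Ionization for three dimensional time-dependent point interactions,
Commun. Math. Phys. {\bf 257} (2005), 169--192.

\bibitem{BCT} W. Borrelli, R. Carlone and L. Tentarelli, Complete
ionization for a non-autonomous point interaction model in $d=2$,
arXiv:2108.06564.

\bibitem{EV} V. Enss and K. Veseli\'c, Bound states and propagating states
for time-dependent Hamiltonians, Ann. Inst. H. Poincar\'e A {\bf 39}
(1983), 159--191.

\bibitem{K} T. Kato, Wave operators and similarity for some
non-selfadjoint operators, Math. Ann. {\bf 162} (1966), 258--279.

\end{thebibliography}

\end{document}
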